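\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\CO}{C^{\infty}(\overline{\Omega})}

\title[A direct proof of a general Lions--Magenes theorem]
{A direct proof of Murach's extension\\ of the Lions--Magenes theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 35J40; Secondary 46E35}

\keywords{Regular elliptic problem, Green formula, negative norms, generalized
traces, Lions--Magenes theorems.}

\begin{document}

\begin{abstract}
Murach's theorem on the Fredholm property of a regular elliptic problem in
Sobolev spaces of low order is given a short proof. The original proof rests on
Roitberg's theory of elliptic problems in modified Sobolev spaces. We use only
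the classical solvability theorem, the Green formula, and basic properties of
the ordinary Sobolev spaces. The argument covers all the orders and all the
spaces of right-hand sides allowed in the theorem.
\end{abstract}

\maketitle

\section{Introduction and statement of the problem}\label{sec1}

Throughout the paper, $\Omega\subset\mathbb{R}^{n}$, $n\geq2$, is a bounded
domain which lies locally on one side of its $C^{\infty}$-boundary $\Gamma$.
We study the problem
\begin{equation}\label{bvp}
Au=f\;\;\text{in}\;\;\Omega,\qquad
B_{j}u=g_{j}\;\;\text{on}\;\;\Gamma,\quad j=1,\ldots,q.
\end{equation}
The linear differential expressions $A$ and $B_{j}$ have orders $2q\geq2$ and
$m_{j}\leq2q-1$, and their complex coefficients lie in $\CO$ and
$C^{\infty}(\Gamma)$ respectively. The problem is supposed to be \emph{regular
elliptic}: $A$ is properly elliptic on $\overline{\Omega}$, and
$B=(B_{1},\ldots,B_{q})$ is a normal system subject to the complementing
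condition. The word ``smooth'' will mean ``of class $\CO$'' or ``of class
$C^{\infty}(\Gamma)$''.

We write $(\cdot,\cdot)_{\Omega}$ and $(\cdot,\cdot)_{\Gamma}$ for the inner
products of $L_{2}(\Omega)$ and $(L_{2}(\Gamma))^{q}$ and for their continuous
extensions. The sign $\perp$ refers to the first of them, and distributions are
antilinear functionals. A regular elliptic problem has a Green formula
\begin{equation}\label{green}
(Au,v)_{\Omega}+(Bu,C^{+}v)_{\Gamma}=(u,A^{+}v)_{\Omega}+(Cu,B^{+}v)_{\Gamma},
\qquad u,v\in\CO,
\end{equation}
with the following properties \cite[Ch.~2, Sec.~2]{LM}. The expression $A^{+}$
is the formal adjoint of $A$. Each of $C$, $B^{+}$, $C^{+}$ is a normal system
of $q$ boundary expressions with smooth coefficients, and
$$
l_{j}:=\operatorname{ord}C^{+}_{j}=2q-1-m_{j},\qquad
\operatorname{ord}B^{+}_{j}=2q-1-\operatorname{ord}C_{j}.
$$
The orders of the $2q$ expressions $B^{+}_{j}$, $C^{+}_{j}$ run through
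$0,1,\ldots,2q-1$ (this holds for any choice of the systems; see the appendix).
The adjoint problem $(A^{+},B^{+})$ is again regular elliptic. Let
$$
N:=\{u\in\CO:Au=0,\;Bu=0\},\qquad N^{+}:=\{v\in\CO:A^{+}v=0,\;B^{+}v=0\},
$$
and, for real $r$, let
$$
G^{r}:=\bigoplus_{j=1}^{q}H^{r+2q-m_{j}-1/2}(\Gamma).
$$

The only solvability result that we take for granted is the classical one
\cite[Ch.~2, Sec.~5]{LM}. No space of negative order occurs in it.

\medskip

\noindent\textbf{Theorem 0.} {\itshape The spaces $N$ and $N^{+}$ have finite
dimension. For $r\geq0$, the bounded operator
$(A,B):H^{r+2q}(\Omega)\to H^{r}(\Omega)\oplus G^{r}$ has kernel $N$, and a
vector $(f,g)$ of the target space lies in its range if and only if
\begin{equation}\label{comp}
(f,v)_{\Omega}+(g,C^{+}v)_{\Gamma}=0\quad\text{for all}\quad v\in N^{+}.
\end{equation}}

For $s<0$, an element $u$ of $H^{s+2q}(\Omega)$ need not have boundary values
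$Bu$. Lions and Magenes \cite{LM5,LM6,LM} overcame this by restricting $Au$.
Given a Hilbert space $X=X^{s}(\Omega)$ continuously imbedded in
$\mathcal{D}'(\Omega)$, put
$$
D^{s+2q}_{A,X}(\Omega):=\{u\in H^{s+2q}(\Omega):Au\in X\},
$$
with the norm $(\|u\|_{H^{s+2q}(\Omega)}^{2}+\|Au\|_{X}^{2})^{1/2}$. This space
is complete since $A$ acts continuously on $\mathcal{D}'(\Omega)$. One asks for
which $X$ the problem \eqref{bvp} defines a bounded Fredholm operator
\begin{equation}\label{oper}
(A,B):\,D^{s+2q}_{A,X}(\Omega)\to X\oplus G^{s}.
\end{equation}
Lions and Magenes treated $X=L_{2}(\Omega)$ and certain weighted spaces. Murach
\cite{Murach} showed that the next condition, which does not involve $A$ or
$B$, is sufficient. In it, $\mathcal{O}f$ is the extension of $f$ by zero to
$\mathbb{R}^{n}$.

\medskip

\noindent\textbf{Condition I$_{s}$.} The space $X$ is the closure of
$X^{\infty}:=X\cap\CO$, and
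$\|\mathcal{O}f\|_{H^{s}(\mathbb{R}^{n})}\leq c\,\|f\|_{X}$ for all
$f\in X^{\infty}$, with $c$ independent of $f$.

\medskip

The proof in \cite{Murach} transfers the problem to Roitberg's spaces
$H^{s+2q,(2q)}(\Omega)$, whose elements are in general not distributions in
$\Omega$. It quotes four results on these spaces from
\cite[Theorems 4.1.1, 5.3.1, 7.1.1, 6.1.1, 6.2.1]{Roitberg}: the Fredholm
property for all real $s$, the regularity of solutions, the description of the
spaces by couples $(u,Au)$, and the existence of a unique such couple for a
given weak solution. The theorem is also expounded in \cite[Sec.~4.4]{MM}.
Related results for right-hand sides in Sobolev, generalized Sobolev, Besov,
and Triebel--Lizorkin spaces can be found in \cite{KMM,ADM,CM}. We do not know
of an earlier proof that covers every $X$ subject to Condition~I$_{s}$ and
avoids Roitberg's theory.

Here we derive Murach's theorem directly from Theorem~0. Section~\ref{sec2}
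contains the statement and compares the method with earlier work. Two lemmas,
both concerning smooth functions only, are proved in Section~\ref{sec3}. The
theorem is deduced from them in Section~\ref{sec4}.

\section{Results}\label{sec2}

The Sobolev spaces are those of \cite{LM,Murach}. If $r\geq0$, then
$H^{r}(\Omega)$ is formed by the restrictions to $\Omega$ of the elements of
$H^{r}(\mathbb{R}^{n})$ and carries the quotient norm, $H^{r}_{0}(\Omega)$ is
the closure of $C^{\infty}_{0}(\Omega)$ in it, and $H^{-r}(\Omega)$ is the
antidual of $H^{r}_{0}(\Omega)$. The distributions from $H^{s}(\mathbb{R}^{n})$
supported in $\overline{\Omega}$ form the subspace
$H^{s}_{\overline{\Omega}}(\mathbb{R}^{n})$. The letter $c$ denotes various
constants independent of the functions being estimated.

Let $s<0$, $f\in\CO$, and $v\in H^{-s}(\Omega)$. Pairing $\mathcal{O}f$ with
all the extensions of $v$ to $\mathbb{R}^{n}$, we obtain
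\begin{equation}\label{zeroext}
|(f,v)_{\Omega}|\leq\|\mathcal{O}f\|_{H^{s}(\mathbb{R}^{n})}\,
\|v\|_{H^{-s}(\Omega)}.
\end{equation}
So, under Condition~I$_{s}$, the form $(f,v)_{\Omega}$ has a unique continuous
extension from $f\in X^{\infty}$ to $f\in X$, and
\begin{equation}\label{pairX}
|(f,v)_{\Omega}|\leq c\,\|f\|_{X}\,\|v\|_{H^{-s}(\Omega)},\qquad
f\in X,\;\;v\in H^{-s}(\Omega).
\end{equation}
This gives \eqref{comp} its meaning for $f\in X$. If
$v\in C^{\infty}_{0}(\Omega)$, then $(f,v)_{\Omega}$ is the value of the
distribution $f$ at $v$, because convergence in $X$ implies convergence in
$\mathcal{D}'(\Omega)$.

\begin{theorem}[{Murach \cite[Theorem~1]{Murach}}]\label{th1}
Suppose that $s<0$ and that a Hilbert space $X$, continuously imbedded in
$\mathcal{D}'(\Omega)$, satisfies Condition~$\mathrm{I}_{s}$. Then:
\begin{itemize}
\item[(i)] The space $D^{s+2q}_{A,X}(\Omega)$ is the closure of
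$D^{\infty}_{A,X}(\Omega):=\{u\in\CO:Au\in X\}$.
\item[(ii)] The mapping $D^{\infty}_{A,X}(\Omega)\ni u\mapsto(Au,Bu)$ has a
unique extension to a bounded linear operator \eqref{oper}.
\item[(iii)] This extension is a Fredholm operator with kernel $N$ and range
$\{(f,g)\in X\oplus G^{s}:\text{\eqref{comp} holds}\}$.
\item[(iv)] Its index equals $\dim N-\dim N^{+}$ provided that
$\mathcal{O}(X^{\infty})$ is dense in
$H^{s}_{\overline{\Omega}}(\mathbb{R}^{n})$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem1}
The proof below applies unchanged to a Banach space $X$. It also shows that,
without the hypothesis of (iv), the index is
$\dim N-\dim N^{+}+\dim N^{+}_{X}$, where
$$
N^{+}_{X}:=\{v\in N^{+}:\;C^{+}v=0,\;\;v\perp X^{\infty}\}.
$$
\end{remark}

Several ingredients of the proof are known. Transposition, and the definition
of $Bu$ through the Green formula and a lifting $v$ with $B^{+}v=0$ and
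$A^{+}v\in H^{k}_{0}(\Omega)$, come from Lions and Magenes
\cite[Ch.~2, Sec.~6]{LM}. Estimates like the one in Lemma~\ref{lem1}, and their
derivation by duality and interpolation, go back to Schechter \cite{Schechter}
and to Berezansky, Krein, and Roitberg \cite{BKR}; we include the proof.
Polyharmonic functions are a familiar way to lift boundary data; see, e.g.,
\cite[Sec.~3]{Burskii}. In Step~4 we approximate the data by smooth compatible
data, as is done in \cite{Murach} with the help of a lemma of Gohberg and Krein
\cite{GK}.

The simplification is due to two observations. First, Lemma~\ref{lem1} can be
used twice. For the problem \eqref{bvp} it yields solutions. For the
polyharmonic Dirichlet problem it yields a lifting which is bounded even in
norms too weak for traces to exist, and so one formula defines $Bu$ for every
$s<0$, half-integers included. Second, density need not be established before
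$Bu$ is defined: it follows at the end from existence and uniqueness.
Consequently we need no modified Sobolev scale, no regularity theorem for weak
solutions, no separate density theorem, and no interpolation of spaces that
depend on $A$ or $X$.

\section{Auxiliary propositions}\label{sec3}

Let $D_{\nu}$ denote differentiation along the inner normal to $\Gamma$. For an
integer $k\geq1$ and $v\in\CO$ we have \cite[Ch.~1, Theorem~11.5]{LM}
\begin{equation}\label{H0}
v\in H^{k}_{0}(\Omega)\;\Longleftrightarrow\;
D_{\nu}^{i}v=0\;\;\text{on}\;\;\Gamma\;\;\text{for}\;\;0\leq i<k.
\end{equation}
Put
$$
G_{+}^{t}:=\bigoplus_{j=1}^{q}H^{t-l_{j}-1/2}(\Gamma),\qquad t\in\mathbb{R}.
$$
Since $l_{j}=2q-1-m_{j}$, the spaces $G^{r}$ and $G_{+}^{-r}$ are mutually
antidual with respect to $(\cdot,\cdot)_{\Gamma}$, up to equivalence of norms.
By the trace theorem \cite[Ch.~1, Sec.~9.2]{LM}, the operator
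$C^{+}:H^{t}(\Omega)\to G_{+}^{t}$ is bounded for $t\geq2q$.

For $r\geq0$, let $E^{r}:=H^{r}(\Omega)$, and let $E^{-r}\supset L_{2}(\Omega)$
be the antidual of the whole space $H^{r}(\Omega)$. The norm of $E^{r}$,
$r\in\mathbb{R}$, is denoted by $\|\cdot\|_{r}$. Smooth functions are dense in
$E^{r}$ and in $H^{r}(\Gamma)$. For all real $r$ and smooth $u$, the
definitions give
\begin{equation}\label{dual}
\|u\|_{H^{r}(\Omega)}\leq\|u\|_{r}=
\sup\bigl\{|(u,\varphi)_{\Omega}|:\varphi\in\CO,\;\|\varphi\|_{-r}\leq1\bigr\}.
\end{equation}

Each of the three scales $(E^{r})_{r\geq0}$, $(E^{r})_{r\leq0}$, and
$(H^{r}(\Gamma))_{r\in\mathbb{R}}$ is stable under interpolation, the second
one being antidual to the first. We use this standard fact in the following
form.

\begin{proposition}[{\cite[Ch.~1, Theorems 5.1, 6.2, 7.7, 9.6]{LM}}]\label{prop1}
Let $Y^{r}$ and $Z^{r}$, $r_{0}\leq r\leq r_{1}$, be finite direct sums of
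spaces of the form $E^{r+a}$ or $H^{r+b}(\Gamma)$. Suppose that each index
$r+a$ stays nonnegative or stays nonpositive on $[r_{0},r_{1}]$. If a linear
mapping $T$, defined on smooth vectors, obeys
$\|Ty\|_{Z^{r}}\leq c\,\|y\|_{Y^{r}}$ for $r=r_{0}$ and $r=r_{1}$, then it
obeys such an estimate for every $r\in[r_{0},r_{1}]$.
\end{proposition}

By Theorem~0, smooth data $(f,g)$ subject to \eqref{comp} give exactly one
solution $u\perp N$ of \eqref{bvp}. It belongs to every $H^{r+2q}(\Omega)$ and
is therefore smooth. Likewise, for a smooth $\varphi\perp N$ there is exactly
one smooth $v\perp N^{+}$ with $A^{+}v=\varphi$ and $B^{+}v=0$.

Define the function $P(f,g)\in N^{+}$ by
\begin{equation}\label{P}
(P(f,g),v)_{\Omega}=(f,v)_{\Omega}+(g,C^{+}v)_{\Gamma}
\quad\text{for all}\quad v\in N^{+}.
\end{equation}
Thus \eqref{comp} means that $P(f,g)=0$. As $N^{+}$ is a finite-dimensional
space of smooth functions, $P$ is a bounded linear operator from
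$E^{r}\oplus G^{r}$ to $N^{+}$ for each real $r$.

\begin{lemma}\label{lem1}
For every regular elliptic problem \eqref{bvp} and every $r\in\mathbb{R}$,
\begin{equation}\label{apriori}
\|u\|_{r+2q}\leq c\,\bigl(\|Au\|_{r}+\|Bu\|_{G^{r}}\bigr)
\quad\text{whenever}\quad u\in\CO,\;\;u\perp N.
\end{equation}
\end{lemma}

\begin{proof}
For $r\geq0$ this follows from Theorem~0 and the bounded inverse theorem.

Let $r\leq-2q$. Take a smooth $\varphi$, and let $\varphi_{0}$ be its
$L_{2}$-orthogonal projection onto $N$. Let $v\perp N^{+}$ be the smooth
solution of $A^{+}v=\varphi-\varphi_{0}$, $B^{+}v=0$. The case just settled,
applied to the adjoint problem with the order $-r-2q\geq0$, gives
$$
\|v\|_{-r}\leq c\,\|\varphi-\varphi_{0}\|_{-r-2q}\leq c\,\|\varphi\|_{-r-2q}.
$$
Since $u\perp N$, we get from \eqref{green}
\begin{align*}
|(u,\varphi)_{\Omega}|=|(u,A^{+}v)_{\Omega}|
&=|(Au,v)_{\Omega}+(Bu,C^{+}v)_{\Gamma}|\\
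&\leq c\,\bigl(\|Au\|_{r}+\|Bu\|_{G^{r}}\bigr)\,\|v\|_{-r}.
\end{align*}
These two inequalities and \eqref{dual} imply \eqref{apriori}.

Let $-2q<r<0$. For any smooth $(f,g)$, the data $(f-P(f,g),\,g)$ satisfy
\eqref{comp}; denote by $T(f,g)$ the corresponding solution orthogonal to $N$.
The mapping $T$ is linear. By the previous cases and the boundedness of $P$,
$$
\|T(f,g)\|_{\rho+2q}\leq c\,\bigl(\|f\|_{\rho}+\|g\|_{G^{\rho}}\bigr)
$$
for $\rho=-2q$ and $\rho=0$. Proposition~\ref{prop1} gives the same for
$\rho=r$. It remains to note that $u=T(Au,Bu)$.
\end{proof}

\begin{lemma}\label{lem2}
Let $k\geq1$ be an integer, $m:=2q+k$, and
$$
V:=\{v\in\CO:\;B^{+}v=0,\;\;A^{+}v\in H^{k}_{0}(\Omega)\}.
$$
There is a linear mapping $L:(C^{\infty}(\Gamma))^{q}\to V$ such that
\begin{itemize}
\item[(a)] $C^{+}Lh=h$ for all $h$;
\item[(b)] $v-LC^{+}v\in H^{m}_{0}(\Omega)$ for all $v\in V$;
\item[(c)] $\|Lh\|_{t}+\|A^{+}Lh\|_{t-2q}\leq c\,\|h\|_{G_{+}^{t}}$ for each
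$t\geq0$, with $c$ independent of $h$.
\end{itemize}
\end{lemma}

\begin{proof}
The boundary expressions $B^{+}_{j}$, $C^{+}_{j}$ $(1\leq j\leq q)$ and
$D_{\nu}^{i}A^{+}$ $(0\leq i<k)$ can be listed as $F_{0},\ldots,F_{m-1}$ with
$\operatorname{ord}F_{i}=i$; in particular, $F_{l_{j}}=C^{+}_{j}$. On $\Gamma$
we have
$$
F_{i}=b_{i}D_{\nu}^{i}+\sum_{l<i}F_{i,l}D_{\nu}^{l},
$$
where $F_{i,l}$ is a tangential differential operator of order at most $i-l$.
The smooth function $b_{i}$ vanishes nowhere, because $B^{+}$, $C^{+}$ are
normal and $A^{+}$ is elliptic. Solving this triangular system row by row, we
see that the conditions
\begin{equation}\label{cond}
B^{+}v=0,\qquad C^{+}v=h,\qquad
D_{\nu}^{i}A^{+}v=0\;\;\text{on}\;\;\Gamma\quad(0\leq i<k)
\end{equation}
on a smooth function $v$ are equivalent to Dirichlet conditions
\begin{equation}\label{dir}
D_{\nu}^{i}v=\sum_{j:\,l_{j}\leq i}\Phi_{i,j}h_{j}\;\;\text{on}\;\;\Gamma
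\quad(0\leq i<m),
\end{equation}
with tangential differential operators $\Phi_{i,j}$ of order at most $i-l_{j}$.

The Dirichlet problem for $\Delta^{m}$ is regular elliptic and formally
self-adjoint, and integration by parts shows that its kernel is trivial. So we
may define $Lh$ as the unique smooth solution of $\Delta^{m}v=0$ subject to
\eqref{dir}. By \eqref{cond} and \eqref{H0}, $Lh\in V$ and (a) holds. If
$v\in V$, then $v-LC^{+}v$ satisfies \eqref{cond}, and hence \eqref{dir}, with
$h=0$. This proves (b).

Lemma~\ref{lem1}, applied to the Dirichlet problem for $\Delta^{m}$ with
$r=t-2m$, gives
\begin{equation}\label{Lh}
\|Lh\|_{t}\leq c\sum_{i=0}^{m-1}\|D_{\nu}^{i}Lh\|_{H^{t-i-1/2}(\Gamma)}
\leq c\,\|h\|_{G_{+}^{t}}.
\end{equation}
It remains to show that $\|A^{+}Lh\|_{t-2q}\leq c\,\|h\|_{G_{+}^{t}}$. For
$t\geq2q$ this follows from \eqref{Lh}, since
$A^{+}:H^{t}(\Omega)\to H^{t-2q}(\Omega)$ is bounded. Next, the Green formula
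with $v=Lh$ reads
\begin{equation}\label{greenL}
(u,A^{+}Lh)_{\Omega}=(Au,Lh)_{\Omega}+(Bu,h)_{\Gamma},\qquad u\in\CO.
\end{equation}
By \eqref{Lh} with $t=0$, the modulus of the right-hand side is at most
$c\,\|u\|_{2q}\|h\|_{G_{+}^{0}}$. In view of \eqref{dual}, this is the required
estimate for $t=0$. Proposition~\ref{prop1} extends it to $0<t<2q$.
\end{proof}

\section{Proof of the main result}\label{sec4}

Let $s$ and $X$ be as in Theorem~\ref{th1}. We abbreviate
$D:=D^{s+2q}_{A,X}(\Omega)$ and $D^{\infty}:=D^{\infty}_{A,X}(\Omega)$. By
\eqref{pairX}, formula \eqref{P} defines a bounded operator
$P:X\oplus G^{s}\to N^{+}$. Its kernel $\mathcal{R}$ is the range asserted
in~(iii).

Fix an integer $k\geq-s$, and take $m$, $V$, and $L$ from Lemma~\ref{lem2}. We
have
\begin{equation}\label{pairH}
|(u,\varphi)_{\Omega}|\leq\|u\|_{H^{s+2q}(\Omega)}\,\|\varphi\|_{-s-2q},
\qquad u\in H^{s+2q}(\Omega),\;\;\varphi\in H^{k}_{0}(\Omega).
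\end{equation}
For $s+2q\geq0$ this holds by the definition of $\|\cdot\|_{-s-2q}$. For
$s+2q<0$ it holds because $H^{s+2q}(\Omega)$ is the antidual of
$H^{-s-2q}_{0}(\Omega)\supset H^{k}_{0}(\Omega)$.

\medskip

\emph{Step 1. The operator.} For $u\in D$ we define $\widetilde{B}u$ by
\begin{equation}\label{trace}
(\widetilde{B}u,h)_{\Gamma}:=(u,A^{+}Lh)_{\Omega}-(Au,Lh)_{\Omega},
\qquad h\in(C^{\infty}(\Gamma))^{q}.
\end{equation}
By \eqref{pairH}, \eqref{pairX}, and Lemma~\ref{lem2}(c) with $t=-s$, the
modulus of the right-hand side is at most $c\,\|u\|_{D}\|h\|_{G_{+}^{-s}}$.
Hence $\widetilde{B}u\in G^{s}$, and the linear operator
$$
\Lambda:=(A,\widetilde{B}):\,D\to X\oplus G^{s}
$$
is bounded. If $u\in D^{\infty}$, then $Au\in X^{\infty}$, so that both terms
on the right of \eqref{trace} are ordinary integrals. Then
$\widetilde{B}u=Bu$ by \eqref{greenL}.

\medskip

\emph{Step 2. The Green formula on $D$.} We claim that
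\begin{equation}\label{greenD}
(Au,v)_{\Omega}+(\widetilde{B}u,C^{+}v)_{\Gamma}=(u,A^{+}v)_{\Omega},
\qquad u\in D,\;\;v\in V.
\end{equation}
The equality $(Au,w)_{\Omega}=(u,A^{+}w)_{\Omega}$ holds for
$w\in C^{\infty}_{0}(\Omega)$ by the definition of the distribution $Au$. It
extends to all $w\in H^{m}_{0}(\Omega)$ by \eqref{pairX} and \eqref{pairH},
since $m>k\geq-s$ and $A^{+}:H^{m}_{0}(\Omega)\to H^{k}_{0}(\Omega)$ is
bounded. By Lemma~\ref{lem2}(b) we may take $w=v-LC^{+}v$. Adding \eqref{trace}
with $h=C^{+}v$, we obtain \eqref{greenD}.

In particular, \eqref{greenD} with $v\in N^{+}\subset V$ shows that
$\Lambda(D)\subset\mathcal{R}$.

\medskip

\emph{Step 3. Uniqueness.} We have $N\subset D^{\infty}$, and $\Lambda$
vanishes on $N$. Conversely, let $\Lambda u=0$. Every
$\varphi\in C^{\infty}_{0}(\Omega)$ with $\varphi\perp N$ equals $A^{+}v$ for a
smooth $v$ such that $B^{+}v=0$. This $v$ lies in $V$, so
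$(u,\varphi)_{\Omega}=0$ by \eqref{greenD}. Thus, if $e_{1},\ldots,e_{d}$ is a
basis of $N$, the functional $u$ on $C^{\infty}_{0}(\Omega)$ vanishes on the
common kernel of the functionals $(e_{i},\cdot)_{\Omega}$. It is therefore a
linear combination of them, i.e., $u\in N$. So $\ker\Lambda=N$.

\medskip

\emph{Step 4. Existence.} Let $y\in\mathcal{R}$. We will find a solution of
$\Lambda u=y$ in the closure $\overline{D^{\infty}}$ of $D^{\infty}$ in $D$.
The subspace $S:=X^{\infty}\times(C^{\infty}(\Gamma))^{q}$ is dense in
$X\oplus G^{s}$; take $y_{i}\in S$ with $y_{i}\to y$. Choose a linear mapping
$J:P(S)\to S$ such that $PJ$ is the identity. It is continuous because
$\dim P(S)<\infty$. Since $Py_{i}\to0$, the vectors
$z_{i}:=y_{i}-JPy_{i}\in S\cap\mathcal{R}$ also tend to $y$.

Let $u_{i}\perp N$ be the smooth solution of $(A,B)u_{i}=z_{i}$; then
$u_{i}\in D^{\infty}$. Inequality \eqref{pairX} says that
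$\|f\|_{s}\leq c\,\|f\|_{X}$ for $f\in X^{\infty}$. Together with \eqref{dual}
and Lemma~\ref{lem1} for $r=s$, this gives
$$
\|u_{i}-u_{j}\|_{D}\leq c\,\|z_{i}-z_{j}\|_{X\oplus G^{s}}.
$$
Hence $(u_{i})$ converges in $D$ to some $u\in\overline{D^{\infty}}$, and
$\Lambda u=\lim z_{i}=y$.

\medskip

\emph{Step 5. Conclusion.} Steps 2 and 4 show that
$$
\Lambda(D)=\Lambda\bigl(\overline{D^{\infty}}\bigr)=\mathcal{R}.
$$
Since $\ker\Lambda=N\subset D^{\infty}$, it follows that
$D=\overline{D^{\infty}}$, which is (i). Now Step~1 gives (ii), the extension
being $\Lambda$. Its kernel $N$ is finite-dimensional, and its range
$\mathcal{R}=\ker P$ is closed and has the finite codimension
$\dim P(X\oplus G^{s})$. This proves (iii).

By \eqref{P}, the orthogonal complement of $P(X\oplus G^{s})$ in $N^{+}$ is the
space $N^{+}_{X}$ of Remark~\ref{rem1}. So the index of $\Lambda$ is
$\dim N-\dim N^{+}+\dim N^{+}_{X}$. Assume the hypothesis of (iv), and let
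$v\in N^{+}_{X}$. Since
$\mathcal{O}v\in H^{s}_{\overline{\Omega}}(\mathbb{R}^{n})$, there are
$f_{i}\in X^{\infty}$ with $\mathcal{O}f_{i}\to\mathcal{O}v$ in
$H^{s}(\mathbb{R}^{n})$. Then \eqref{zeroext} yields
$(v,v)_{\Omega}=\lim(f_{i},v)_{\Omega}=0$. Hence $N^{+}_{X}=\{0\}$, and (iv)
follows. \qed

\section*{Appendix}

In Lemma~\ref{lem2} we used that the orders of $B^{+}_{j}$, $C^{+}_{j}$ run
through $0,\ldots,2q-1$. This is part of the construction of the Green formula
in \cite[Ch.~2, Sec.~2]{LM}, but it is not mentioned in \cite{Murach}. We check
that it is no additional restriction.

Suppose that $\mu\in\{0,\ldots,2q-1\}$ is not among these orders. Let
$\varrho,\psi\in\CO$, with $\varrho$ equal to the distance from $\Gamma$ near
$\Gamma$. Put $v:=\varrho^{\mu}$ and $u:=\psi\varrho^{2q-1-\mu}$. In each
boundary term of \eqref{green} the two orders add up to $2q-1$. So either the
expression acting on $v$ has order less than $\mu$, or the one acting on $u$
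has order less than $2q-1-\mu$. All these terms therefore vanish, and
$(Au,v)_{\Omega}=(u,A^{+}v)_{\Omega}$. On the other hand, integration by parts
shows that $(Au,v)_{\Omega}-(u,A^{+}v)_{\Omega}$ is a nonzero constant multiple
of $\int_{\Gamma}a\psi\,dS$, where $a$ is the coefficient of $D_{\nu}^{2q}$ in
$A$. By ellipticity $a$ vanishes nowhere, and the choice $\psi=\overline{a}$ on
$\Gamma$ leads to a contradiction.

\end{document}
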